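# Non-commutative resolutions of singularities and the Tits–Freudenthal magic square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that each of the four tangent developables attached to the third row of the Tits–Freudenthal magic square has a weakly crepant categorical resolution which is the derived category of a sheaf of algebras of finite global dimension.

## 1 Introduction

The base field is $\mathbb C$. Functors between derived categories are derived, and MCM stands for maximal Cohen–Macaulay. On a polarized variety we write $H^s_*(\mathcal E)=\bigoplus_k H^s(\mathcal E(k))$.

### 1.1 Categorical and non-commutative resolutions

Most Gorenstein rational singularities have no crepant resolution. Kuznetsov [K1] proposed to look for a substitute inside the derived category of an arbitrary resolution. We use his notion in the form given in [A1].

**Definition 1.1.1.** Let $X$ be a projective variety with Gorenstein rational singularities. A *categorical resolution* of $X$ is an admissible subcategory $\mathcal T\subset D^b(\tilde X)$ containing $\pi^*D^{\rm perf}(X)$, where $\pi:\tilde X\to X$ is a resolution of singularities. It is:

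- *weakly crepant* if $\pi^*:D^{\rm perf}(X)\to\mathcal T$ is also right adjoint to $\pi_*$;
- *non-commutative* if $\mathcal T\simeq D^b(X,\Lambda)$ for a coherent sheaf of algebras $\Lambda$ of finite global dimension.

If $\Lambda$ has finite global dimension, is the endomorphism algebra of a reflexive sheaf, and is itself MCM, then it is a *non-commutative crepant resolution* in the sense of Van den Bergh [V].

### 1.2 Main result and related work

Abuaf's theorem [A1, Theorem 1.2.2] states that the tangent developables of the varieties in the third row of the magic square have weakly crepant categorical resolutions. In his conclusion he asks, for $\mathrm G(3,6)$, whether his resolution is non-commutative. We prove that both properties can be achieved together, for all four varieties.

**Theorem 1.2.1.** *Let $X$ be the tangent developable of one of*
$$\mathrm G_\omega(3,6)\subset\mathbb P^{13},\qquad \mathrm G(3,6)\subset\mathbb P^{19},\qquad \mathbb S_{12}\subset\mathbb P^{31},\qquad \mathrm E_7/\mathrm P_7\subset\mathbb P^{55}.$$
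*There is an equivariant MCM sheaf $\mathcal M$ on $X$, having $\mathcal O_X$ as a direct summand, such that:*

1. *the algebra $\Lambda=\mathcal End(\mathcal M)$ has finite global dimension;*
2. *$D^b(X,\Lambda)$ embeds in the derived category of a resolution of $X$ as a weakly crepant categorical resolution.*

None of the four varieties has a non-commutative crepant resolution in Van den Bergh's sense (Proposition 4.0.1), so $\Lambda$ cannot be chosen MCM. Our category is constructed differently from Abuaf's; see Remark 2.1.2.

Weakly crepant resolutions of other singularities are built in [K1], [A2] and [GS]. Non-commutative resolutions of the determinantal and Pfaffian cubics are found in [BLV] and [K1]. For $\mathrm G_\omega(3,6)$, the transversal singularity along the closed orbit is a quotient by $\mathrm{SO}_3$, so [SV] gives a local non-commutative resolution. In the other three cases we know of no earlier one at the closed orbit.

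We realize $\mathcal M$ as a generator of a class of MCM modules which contains all high relative syzygies and has only finitely many indecomposable objects. Deducing finite global dimension from such a statement is Auslander's method (see [Le]). The finiteness rests on the exceptional collections of [K2] and [FM], on an argument from [O], and on an obstruction to realizing modules in the spirit of [BeKS]. The Hessian factorization of the Cartan cubic was studied in [IM], and factorizations of the $\mathrm{Spin}_{12}$ quartic in [A3].

## 2 Matrix factorizations and the magic square

### 2.1 Description of the singularities

We refer to [LM] and [A1, §2] for the geometry. Let $J$ be the space of Hermitian $3\times3$ matrices over a complex composition algebra of dimension $m\in\{1,2,4,8\}$, and put $n=\dim J=3m+3$. Let $N$ be the determinant and $B^\#\in J^*$ its differential at $B$. The cubic $Z=\{N=0\}$ is singular along the cone $C$ over the Severi variety $\Pi\subset\mathbb P(J)$, and $\dim C=2m+1$.

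The group $\mathbf G=\mathrm{Sp}_6,\mathrm{SL}_6,\mathrm{Spin}_{12},\mathrm E_7$ acts on $V=\mathbb C\oplus J^*\oplus J\oplus\mathbb C$. Its closed orbit in $\mathbb P(V)$ is denoted by $\mathbb G$, and $X$ is the invariant quartic.

Let $X_0\subset X$ be the open set where the first coordinate is nonzero. Its translates cover $X$. A unipotent subgroup $U\simeq J^*$ acts on $X_0$ by translating the second coordinate. Setting that coordinate to zero in the quartic and rescaling, we get
$$X_0\simeq U\times Y,\qquad Y=\operatorname{Spec}R,\qquad R=S[y]/(y^2-N),\qquad S=\mathbb C[J].$$

We grade $R$ by $\deg J^*=2$ and $\deg y=3$. A one-parameter subgroup of $\mathbf G$ induces a multiple of this grading, so restrictions to $Y$ of equivariant sheaves can be graded. We view $Z$ as $\{y=0\}\subset Y$ and put $A=\mathbb C[C]$. The singular locus of $Y^\circ=Y\setminus 0$ is $C\setminus0$. Transversally to it, $Y^\circ$ is a cone over a smooth quadric $Q^{m+1}$. Let $\tilde Y^\circ$ be the blow-up of this locus.

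**Proposition 2.1.1.** *There is a smooth $\mathbf G$-equivariant orbifold $p:\mathfrak X\to X$, proper and birational over $X$, with*
$$p^{-1}(X_0)=U\times[(\tilde Y^\circ\times\mathbb A^1)/\mathbb C^*],$$
*where the coordinate of $\mathbb A^1$ has degree $-1$. There are a projective resolution $\pi:\tilde X\to X$ and an equivalence $D^b(\mathfrak X)\simeq D^b(\tilde X)$ compatible with pull-back from $X$ and push-forward to $X$.*

*Proof.* The blow-up of $X$ along $\mathbb G$ has local equation $y'^2=tN(B')$, where $B=tB'$ and $y=ty'$. It has a single exceptional prime divisor, whose valuation is the one defined by the grading. This valuation is therefore $\mathbf G$-invariant. Take the corresponding stacky weighted blow-up, then blow up the strict transform of $X_{\rm sing}$. This gives $\mathfrak X$.

The only nontrivial stabilizer is $\mu_2$. Its fixed locus in $\tilde Y^\circ$ is the strict transform of $Z$, a smooth divisor. Hence the coarse space of $\mathfrak X$ has transversal $A_1$ singularities along a smooth subvariety of codimension two. Let $\tilde X$ be the blow-up of this subvariety. The equivalence is the McKay correspondence, given by the normalized fibre product [Ka, Theorem 4.2]. ∎

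**Remark 2.1.2.** The hypersurface $y'^2=tN(B')$ is singular along $y'=t=N(B')=0$, which is not contained in the strict transform of $X_{\rm sing}$. So the two blow-ups of [A1, Theorem 2.2.4], in the version of July 2013, must be followed by a third one to reach a smooth variety. We do not use that theorem or the category built from it.

### 2.2 Factorizations of the determinant

A *factorization* is a graded MCM $R$-module $E$. Equivalently, it is a graded free $S$-module of finite rank with an operator $y$ of degree 3 and square $N$. It is *minimal* if it has no $R$-free summand. The homology $\bar E$ of $E\otimes_S\mathbb C$ is the space of $S$-generators of the minimal part of $E$.

The stable category of factorizations is triangulated, with suspension $E\mapsto E(3)$. Put
$$\mathsf H(E,E')=\bigoplus_d\underline{\operatorname{Hom}}(E,E'(d)).$$
This is the homology of $\operatorname{Hom}_S(E,E')$ for the graded commutator with $y$. Up to signs, the cycles form $\operatorname{Hom}_R(E,E')$. A bounded complex of graded $R$-modules defines an object of the stable category, by passing to a high syzygy.

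**Lemma 2.2.1.**

1. *There is a spectral sequence $\operatorname{Tor}^S_s(\mathsf H(E,E'),\mathbb C)_{d+3s}\Rightarrow\operatorname{Hom}(\bar E,\bar E')_d$. If $E$ is not free at a point of $C$, then $\mathsf H(E,-)$ detects stable isomorphisms at that point.*
2. *There is a spectral sequence $\operatorname{Ext}^s_S(\mathsf H(E,E'),S)_{d-3s}\Rightarrow\mathsf H(E',E)_d$. If $\mathsf H(E,E')$ is an MCM $A$-module, so is $\mathsf H(E',E)$. In that case the local cohomology group $H^{2m+1}_{0}(\mathsf H(E,E'))_d$ is dual to $\mathsf H(E',E)_{-3m-d}$.*
3. *Let $c_E(t)$ be the Hilbert series of $\bar E$ and let $\zeta=e^{i\pi/3}$. The Hilbert series of $\mathsf H(E,E')$ takes at $\zeta$ the value $c_E(\zeta^{-1})c_{E'}(\zeta)/(1-\zeta^2)^n$.*

*Proof.* The two spectral sequences are the universal coefficient sequences of the complex of free modules $\operatorname{Hom}_S(E,E')$. They converge because $S$ has finite global dimension. The first also exists, with a $\mathbb Z/2$-grading, at any point of $C$, and we apply it to a cone. The last claim of (2) is local duality. For (3), the Hilbert series of a complex and of its homology differ by $(1+t^{-3})$ times that of the boundaries. ∎

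A pair $(\phi,\psi)$ of a linear and a quadratic matrix with $\phi\psi=N$ gives a factorization with $S$-generators in degrees 0 and 1. Up to shift, it is stably isomorphic to the $Z$-module $\operatorname{coker}\phi$. We need two examples.

- For $m=1,2,4$, an element $B\in J$ is a symmetric $3\times3$, an arbitrary $3\times3$, or a skew-symmetric $6\times 6$ matrix. Taking $\phi=B$ gives a factorization $\mathrm{Mat}$.
- Let $\times$ be the polarization of $\#$. The identity $B\times(B^\#\times\xi)=N(B)\xi+\langle B,\xi\rangle B^\#$ gives a factorization $\mathrm{Hess}$, with $\phi=B\times-$ and $\psi(\xi)=B^\#\times\xi-\frac12\langle B,\xi\rangle B$.

We put $F_1=\mathrm{Mat}$ if $m\le4$, and $F_1=\mathrm{Hess}$ if $m=8$.

### 2.3 Some cohomological lemmas

Assume $m\geq2$, so that $\Pi$ is $\mathbb P^2\times\mathbb P^2$, $\mathrm G(2,6)$ or $\mathbb{OP}^2$, of index $r=3m/2$. Let $\mathcal V_1$ be, respectively, $\mathcal O(1,0)$, the dual tautological bundle, or the irreducible bundle of rank 10 and slope $1/2$. Let $\mathcal V_0=\mathcal O$, let $\mathcal V_2$ be the Cartan square of $\mathcal V_1$, and put $\mathsf V=H^0_*(\mathcal V_1)$. Sections of a twist by $\mathcal O(k)$ have degree $2k$. We use four facts.

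**(S1)** The bundles $\mathcal V_j(-i)$, for $0\le j\le2$ and $0\le i<r$, generate $D^b(\Pi)$.

**(S2)** With $(u,v)=(3,3),(6,15),(27,378)$ respectively, there is an exact sequence
$$0\to\mathcal V_2(-3)\to\mathcal V_1(-2)^u\to\mathcal O(-1)^v\to\mathcal O^v\to\mathcal V_1^u\to\mathcal V_2\to0 .$$

For $m=2$ these follow from Beilinson's theorem and from splicing two Koszul complexes. For $m=4$ see [K2], and for $m=8$ see [FM] and [BKS].

**(S3)** We have $H^s_*(\mathcal V_i^*\otimes\mathcal V_j)=0$ for $0<s<2m$, $i\le1$ and $j\le2$. Moreover $H^s_*(\mathcal End\,\mathcal V_2)$ vanishes for $s=1,2,3$, and is one-dimensional for $s=4$ if $m\geq4$.

This follows from Bott's theorem; here is the case $m=8$. For the bundle with $\mathrm{SO}_{10}$-weight $(k,l,0,0,0)$ and slope $c$, the sixteen numbers to be tested are
$$c+6+\tfrac12\big(\pm(k+4)\pm(l+3)\pm2\pm1\big).$$
They form four runs of four consecutive integers, whose centres are separated by $l+3$, $k-l+1$ and $l+3$. So no twist has intermediate cohomology if $l\le1$ and $k-l\le3$. The only other weights which occur are $(4,0)$ and $(2,2)$, once each in $\mathcal End\,\mathcal V_2$. The first contributes only to $H^8_*$. The second contributes to $H^{12}_*$, and a trivial representation to $H^4_*$.

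**(S4)** The $A$-modules $\mathsf V$ and $\mathsf V^*$, generated in degrees 0 and 2, have linear resolutions.

Indeed, multi-section rings of semiample line bundles on flag varieties are Koszul [BK, Theorem 3.5.3]. Each of our modules is the part of degree one, in the second grading, of such a bigraded ring whose part of degree zero is $A$.

By (S3), $\Gamma=\operatorname{End}_A(A\oplus\mathsf V)$ is MCM over the Gorenstein ring $A$, and it is isomorphic to its $A$-dual. So the graded $\Gamma$-modules which are MCM over $A$ form a Frobenius category; we denote its syzygy functor by $\Omega$. As $\Gamma$ lives in even degrees, every graded module splits into an even and an odd part. Let $P_1,P_2,G$ be the modules $H^0_*\mathcal Hom(\mathcal V_0\oplus\mathcal V_1,\mathcal V_j)$ for $j=0,1,2$. All three are MCM, and the first two are projective.

**Lemma 2.3.1.** *There is an exact sequence*
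$$0\to G(-6)\to P_2(-4)^u\to P_1(-2)^v\to P_1^v\to P_2^u\to G\to0 .$$
*The indecomposable non-projective graded MCM $\Gamma$-modules are the $\Omega^iG(d)$. A map of degree zero between two of them is an isomorphism or factors through a projective. The number $\ell(\Omega^iG(d))=3i/2-d$ depends only on the isomorphism class.*

*Proof.* Take sections in (S2). Exactness follows from (S3) if $m\ge4$, and from the Koszul complexes if $m=2$. The resulting resolution is minimal, and $\Omega^4G=G(-6)$.

For $0<s<2m$, depth considerations give $\operatorname{Ext}^s_\Gamma(G,G)=H^s_*(\mathcal End\,\mathcal V_2)$. Thus $\bigoplus_d\underline{\operatorname{Hom}}(\Omega^sG,G(d))$ vanishes unless $4\mid s$, in which case it is spanned by the periodicity isomorphism. For $m=2$ the latter is checked directly: $\operatorname{End}G=A$, and the linear forms factor through $P_2$. It follows that sums of modules $\Omega^iG(d)$ form a semisimple thick subcategory of the stable category.

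It remains to see that the shifts of $\Gamma$ and $G$ generate the bounded derived category of graded modules. The functor
$$\mathcal E\mapsto\bigoplus_{k\ge0}\operatorname{RHom}(\mathcal V_0\oplus\mathcal V_1,\mathcal E(k))$$
sends the bundles in (S1) to shifts of $P_1,P_2,G$. So the category they generate contains every sufficiently deep truncation of any module, and it contains $\Gamma_{>0}$. It then contains $\Gamma_0$. As $\Gamma_0$ has finite global dimension, it contains all modules of finite length, hence everything. ∎

The next statement links $\Gamma$ to $X$. It is proved in Appendix A.

**Proposition 2.3.2.**

1. *If $m=1$, put $F=F_1$. Then $\Gamma:=\mathsf H(F,F)$ is a polynomial ring in three variables of degree 1, with even part $A$.*
2. *If $m\geq2$, then $\mathsf H(F_1,F_1)=A$. There is a minimal factorization $F_2$ such that $\mathsf H(F_1,F_2)=\mathsf V$ and $\bar F_2$ lies in degrees $[-2,1]$. For $F=F_1\oplus F_2$ we have $\mathsf H(F,F)=\Gamma$.*
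3. *There is a $\mathbf G$-equivariant MCM sheaf $\mathcal F$ on $X$ whose restriction to $Y$ is a sum of shifts of $R$ and of the $F_i$, each $F_i$ occurring.*

At a point of $C\setminus0$, the module $F_1$ is, étale locally and up to free summands, the spinor module of the transversal quadric cone. For $m\ge2$ this follows from Knörrer periodicity and $\mathsf H(F_1,F_1)=A$. For $m=1$ it is the sum of the two spinor modules, as one sees by taking a Schur complement.

## 3 Proof of the main theorem

### 3.1 Reduction to a finiteness statement

Put $h(E)=\mathsf H(F,E)$, a graded $\Gamma$-module. Call $E$ *good* if $h(E)$ is zero or MCM over $A$. By Lemma 2.2.1(1), a good factorization is stably a sum of copies of $F_1$ at every point of $C\setminus0$. Call a graded module *negative* if its local cohomology at the origin is concentrated in negative degrees.

**Proposition 3.1.1.** *There are good factorizations $M_0=R,M_1,\dots,M_4$ (only $M_0,M_1$ if $m=1$) such that:*

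1. *every good factorization is a direct sum of shifts of the $M_i$;*
2. *the modules $\operatorname{Hom}_R(M_i,M_j)$ vanish in degrees $<0$ and are negative.*

We first deduce the main theorem.

*Proof of Theorem 1.2.1.*

**Step 1: the sheaf $\mathcal M$.** Call an equivariant MCM sheaf on $X$ good if its restriction to $Y$ is good. Among the good sheaves having $\mathcal O_X\oplus\mathcal F$ as a summand, choose $\mathcal M$ so that $M=\mathcal M|_Y$ has as many indecomposable summands as possible, counted up to shift and isomorphism. This is possible by Proposition 3.1.1(1). Direct sums of good sheaves are good, so every good sheaf restricts to a sum of shifts of summands of $M$.

**Step 2: global dimension.** Let $\mathcal K_0$ be an equivariant coherent sheaf. Define equivariant sheaves $\mathcal K_s$ by
$$0\to\mathcal K_{s+1}\to\operatorname{Hom}(\mathcal M(-k_s),\mathcal K_s)\otimes\mathcal M(-k_s)\to\mathcal K_s\to0,\qquad k_s\gg0.$$
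These sequences stay exact under $\mathcal Hom(\mathcal M,-)$, and $\mathcal K_s$ is MCM for large $s$.

Since the $F_i$ are summands of $M$, the functor $h$ turns their restrictions to $Y$ into short exact sequences with MCM middle term. By the depth lemma, $\mathcal K_s$ is good for $s\gg0$. By Step 1, $\operatorname{Hom}_R(M,\mathcal K_0|_Y)$ has finite projective dimension over $\operatorname{End}_RM$.

The quotient of $\Lambda|_{\mathbb G}$ by its nilradical is an equivariant $\Lambda$-module. It has a second syzygy of the form $\mathcal Hom(\mathcal M,\mathcal K_0)$. So all graded simple $\operatorname{End}_RM$-modules have finite projective dimension, and $\operatorname{End}_RM$ has finite global dimension. The same holds for $\Lambda|_{X_0}=\mathbb C[U]\otimes\operatorname{End}_RM$, and by translation for $\Lambda$.

**Step 3: a vector bundle on $\mathfrak X$.** Regrade $M$ so that it is a sum of unshifted summands of the $M_i$. Its pull-back to $\tilde Y^\circ$, modulo torsion, is a vector bundle $M^\circ$. On each exceptional quadric, $M^\circ$ restricts to a sum of copies of $\mathcal O$ and of dual spinor bundles. The endomorphism bundle of such a sum has no higher cohomology in twists $\ge0$ and no sections in twists $<0$. Hence the derived direct image of $\mathcal End\,M^\circ$ on $Y^\circ$ is $\mathcal End\,M$.

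The grading makes $M^\circ$ descend to a vector bundle $\tilde M$ on $p^{-1}(X_0)$. By Proposition 3.1.1(2),
$$\operatorname{RHom}(\tilde M,\tilde M)=\mathbb C[U]\otimes R\Gamma(Y^\circ,\mathcal End\,M)_{\ge0}=\mathbb C[U]\otimes\operatorname{End}_RM. \tag{$*$}$$

Over the smooth locus of $X_0$, the bundle $\tilde M$ agrees with $\mathcal M$. Both exceptional divisors of $p$ meet $p^{-1}(X_0)$. So $\tilde M$ and $\mathcal M|_{X_{\rm reg}}$ determine a reflexive sheaf $\tilde{\mathcal M}$ on $\mathfrak X$.

Let $\xi\in\operatorname{Lie}\mathbf G$. Since $\operatorname{Ext}^1(\tilde M,\tilde M)=0$, the vector field $\xi$ lifts to a derivation of $\tilde M$. This lift differs from the action of $\xi$ on $\mathcal M$ by an endomorphism of $\mathcal M|_{X_0}$, which preserves $\tilde M$ by $(*)$. So $\tilde{\mathcal M}$ is stable under $\operatorname{Lie}\mathbf G$, hence under the connected group $\mathbf G$. By translation, it is locally free and $p_*\mathcal End\,\tilde{\mathcal M}=\Lambda$.

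**Step 4: embedding and crepancy.** By Steps 2 and 3,
$$\Phi:D^b(X,\Lambda)\to D^b(\mathfrak X),\qquad \mathcal E\mapsto p^*\mathcal E\otimes_\Lambda\tilde{\mathcal M},$$
is well defined and fully faithful, with right adjoint $p_*\mathcal Hom(\tilde{\mathcal M},-)$. By Proposition 2.1.1 its image is right admissible in $D^b(\tilde X)$. It is admissible because $\tilde X$ is smooth and projective.

Let $e\in\Lambda$ be the projector onto $\mathcal O_X$. Then $p_*\Phi(\mathcal E)=\mathcal Ee$, and $\Phi(\mathcal P\otimes\mathcal M^*)=p^*\mathcal P$ for $\mathcal P$ perfect. The right adjoint of $\mathcal E\mapsto\mathcal Ee$ sends $\mathcal P$ to $R\mathcal Hom(\mathcal M,\mathcal P)$. This equals $\mathcal P\otimes\mathcal M^*$, because $\mathcal M$ is MCM and $X$ is Gorenstein. So the resolution is weakly crepant. ∎

### 3.2 The key proposition

We now prove Proposition 3.1.1. If $m=1$ and $E$ is good, then $h(E)$ is free over the polynomial ring $\Gamma$. Part (1) follows from Lemma 2.2.1(1), with $M_1=F_1(-1)$. Assume $m\geq2$ until further notice.

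**Lemma 3.2.1.** *No module $\Omega^iG(d)$ is of the form $h(E)$.*

*Proof.* A graded $\Gamma$-module has two components, one for each $F_i$. Evaluating their Hilbert series at $\zeta$ gives a vector in $\mathbb C^2$, additive in exact sequences. By Lemma 2.2.1(3), the vectors of all the modules $h(E)$, including the projectives, lie on one line.

If the vector of some $\Omega^iG(d)$ lay on this line, Lemma 2.3.1 would give the same for every MCM module, hence for every finitely generated module. But the two simple modules give $(1,0)$ and $(0,1)$. ∎

Let $W=\Omega^iG(d)$ and put $W^\sharp=\Omega^2W(3)$. Then $W$ and $W^\sharp$ have opposite parities, $W^{\sharp\sharp}\simeq W$, and $\ell(W^\sharp)=\ell(W)$. Write the minimal resolution of $W$ as $\cdots\to h(F^1)\to h(F^0)$, where the $F^s$ are sums of shifts of $F_1,F_2$. Define $F(W)$ by the triangle
$$F^1\to F^0\to F(W)\to F^1(3).$$
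By parity, $h(F(W))=W\oplus W^\sharp$. In particular $F(W)$ is good.

**Lemma 3.2.2.** *Let $E$ be good.*

1. *We have $\mathsf H(E,F)=\operatorname{Hom}_\Gamma(h(E),\Gamma)$.*
2. *Every map $W\to h(E)$ is induced by a morphism $F(W)\to E$.*
3. *Every map $h(E)\to W^\sharp$ is induced by a morphism $E\to F(W)$. This morphism can be modified so that its other component $h(E)\to W$ changes by any map factoring through a projective.*

*Proof.* In (1), both sides are reflexive $A$-modules by Lemma 2.2.1(2). The natural map is an isomorphism on $C\setminus0$, where $E$ is stably a sum of copies of $F_1$.

For (2), the map gives a morphism $F^0\to E$ which vanishes on $F^1$, so it extends to the cone. For (3), part (1) gives a morphism $E\to F^1(3)$ whose composite to $F^0(3)$ vanishes. It lifts to $F(W)$, and we may add to the lift any morphism factoring through $F^0$. ∎

*Proof of Proposition 3.1.1(1).* Let $E$ be good, indecomposable and not free. If $h(E)$ has a projective summand, Lemma 3.2.2(1) shows that $E$ is a shift of some $F_i$. Otherwise $h(E)$ has a summand $W$ as above. Lemma 3.2.2 then gives morphisms
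$$F(W)\to E\to F(W^\sharp)$$
whose composite $f$ induces the identity on $W$. We claim that $f$ is also invertible on $W^\sharp$. Granting this, $f$ is a stable isomorphism, and $E\simeq F(W)\simeq F(W^\sharp)$.

Suppose the claim is false. By Lemmas 2.3.1 and 3.2.2(3), we may modify $f$ so that it vanishes on $W^\sharp$. Put $W_k=W^\sharp$ for even $k$ and $W_k=W$ for odd $k$. We construct factorizations $E_k$ with
$$h(E_k)=W^\sharp\oplus W_k(-3k-3).$$

Take for $E_0$ the fibre of $f$. Given $E_k$, Lemma 3.2.2(3) yields a morphism $E_k\to F(W_{k+1})(-3k-3)$ inducing the identity on the second summand. We can make it vanish on $W^\sharp$, because $W^\sharp$ and $W_{k+1}(-3k-3)$ have different values of $\ell$. Let $E_{k+1}$ be its fibre.

As an $S$-module, $E_{k+1}=E_k\oplus F(W_{k+1})(-3k-6)$. So the inverse system $(E_k)$ stabilizes in each degree. Its limit $E_\infty$ is a factorization of possibly infinite rank, bounded below and finite-dimensional in each degree, with $h(E_\infty)=W^\sharp$. The spectral sequence of Lemma 2.2.1(1) shows that $\bar E_\infty$ is finite-dimensional. Thus the minimal part of $E_\infty$ has finite rank, which contradicts Lemma 3.2.1.

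This proves the claim. Since $F(W)\simeq F(W^\sharp)$, only two objects $F(W)$ exist up to shift. We take the minimal parts of
$$M_1=F_1(-1),\quad M_2=F_2(-2),\quad M_3=F(G(-3)),\quad M_4=F(\Omega G(-2)).\qquad∎$$

*Proof of Proposition 3.1.1(2).* We use the following observation. Let $K^0\to K^1\to\cdots$ be a complex whose terms and higher cohomology modules are negative. Then all its modules of cycles and boundaries are negative. Indeed, in degrees $\ge0$, the $q$-th local cohomology of the cycles in $K^s$ equals the $(q-1)$-th local cohomology of the cycles in $K^{s+1}$.

**Step 1: degrees of generators.** The space $\bar M_1$ lies in degrees $[1,2]$, and $\bar M_2$ in $[0,3]$. Omitting multiplicities, Lemma 2.3.1 and the isomorphisms $F(W)\simeq F(W^\sharp)$ give
$$M_3\simeq\operatorname{Cone}(M_1(-2)\to M_2(-1))\simeq\operatorname{Cone}(M_2(-2)\to M_1(-1)),$$
$$M_4\simeq\operatorname{Cone}(M_1(-3)\to M_1(-1))\simeq\operatorname{Cone}(M_2(-3)\to M_2(-1)).$$
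Hence $\bar M_3$ lies in $[0,4]\cap[-1,3]$, and $\bar M_4$ in $[1,3]$. So every $M_i$, including $R$, has its $S$-generators in degrees $[0,3]$.

**Step 2: the modules $\mathsf H(M_i,M_j)$ lie in degrees $\geq0$.** For $i,j\in\{1,2\}$ this follows from Proposition 2.3.2, and only multiples of the identities have degree 0. For $i\le2<j$, the cones above show that the degrees are $\ge1$.

Let $i\ge3$, write $M_i=F(W)$, and put $K^s=\mathsf H(F^s,M_j)$. There is an exact sequence
$$0\to\operatorname{coker}(K^0\to K^1)(-3)\to\mathsf H(M_i,M_j)\to\ker(K^0\to K^1)\to0. \tag{$**$}$$
The first term lies in degrees $\ge0$, because $K^1$ lies in degrees $\ge-3$. If $j\ge3$, then $K^0$ lies in degrees $\ge0$. If $j\le2$, a nonzero element of negative degree in the kernel would be a surjection from $W$ onto a projective, which is impossible.

**Step 3: the modules $\mathsf H(M_i,M_j)(3)$ are negative.** If $i\le2$, then $\mathsf H(M_i,M_j)$ is itself negative, by Step 2 and Lemma 2.2.1(2). Consequently, for $i\geq3$, the terms $K^s$ are negative.

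For $s>0$, the module $H^s(K^\bullet)=\operatorname{Ext}^s_\Gamma(W,h(M_j))$ has finite length. By Lemma 2.3.1 it lies in degrees $\ell(W')-\ell(W)-3s/2$, where $W'$ runs over the non-projective summands of $h(M_j)$. These degrees are negative, as $\ell(W),\ell(W')\in\{3,7/2\}$. The observation and $(**)$ give the result.

For $m=1$, Steps 1 to 3 are immediate from Proposition 2.3.2(1).

**Step 4: conclusion.** Let $K=\operatorname{Hom}_S(M_i,M_j)$. It is free with generators in degrees $[-3,3]$, so it is negative and its boundaries have degree $\ge0$. By Step 2, its cycles $\operatorname{Hom}_R(M_i,M_j)$ lie in degrees $\ge0$. They form a negative module, by Step 3 and the observation applied to $K\to K(3)\to K(6)\to\cdots$. ∎

## 4 Conclusion

Theorem 1.2.1 makes $\mathcal M$ Cohen–Macaulay. A theorem of Dao shows that the same cannot be asked of $\Lambda$.

**Proposition 4.0.1.** *None of the four varieties has a non-commutative crepant resolution in the sense of Van den Bergh.*

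*Proof.* At the generic point of its singular locus, $X$ has an isolated hypersurface singularity of dimension $m+2$. By [D, Theorem 3.1], such a ring has no non-commutative crepant resolution if its dimension is even and at least 4, or if it is factorial of dimension 3. The first case covers $m\geq2$.

For $m=1$ the local equation is $y^2=B_{11}(xz-w^2)$. The discriminant $B_{11}$ is not a square on $C=\mathbb C^3/\pm1$, so the ring is factorial. ∎

Our argument does not reach the vertex of the affine cone over $X$, where one more stratum appears.

**Question 4.0.2.** Does the affine cone over $X$ have a weakly crepant non-commutative resolution?

## Appendix A. Proof of Proposition 2.3.2

### A.1 Computations on the cubic

Let $\Pi^\vee\subset\mathbb P(J^*)$ be the dual Severi variety, and let $\nu:\tilde Z\to Z$ be the closure of the graph of $B\mapsto[B^\#]$. It is the total space of a subbundle $\mathcal B\subset J\otimes\mathcal O$ of rank $m+2$ on $\Pi^\vee$, which carries the quadratic form $q(b)=b^\#\in\mathcal O(-1)$.

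For a bundle $\mathcal W$ on $\Pi^\vee$, the module $\mathsf H(E,\nu_*\mathcal W)$ is the hypercohomology of the periodic complex $\nu^*E^\vee\otimes\mathcal W$. It is therefore the limit of a spectral sequence starting with $H^*(\Pi^\vee,\mathcal H\otimes\mathcal W)$, where $\mathcal H$ is the homology of $\nu^*E^\vee$. Up to shift, $\mathrm{Hess}$ is self-dual and $\mathrm{Mat}$ is dual to its transpose.

The bundle $J\otimes\mathcal O$ has a filtration with quotients $\mathcal B,\Sigma,\mathcal O(1)$, given by the Peirce decomposition. On a fibre of $\mathcal B$, the complex $\mathrm{Hess}$ splits into the Clifford multiplication $\Sigma\to\Sigma^*$ and the complex
$$\mathcal O(1)\xrightarrow{\ b\ }\mathcal B^*\xrightarrow{\ q(b)-\frac12b\otimes b\ }\mathcal B\xrightarrow{\ b\ }\mathcal O(-1).$$
Decomposing polynomials into harmonics, we find three pieces of homology:

- $\mathcal H_a$, the cokernel of the Clifford multiplication;
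- $\mathcal H_b$, at the term $\mathcal B$, which has orthogonal type $(k,1)$ in each polynomial degree $k\geq1$;
- $\mathcal H_c=\mathcal O(-1)$, supported on the zero section.

Similarly, the homology of $\mathrm{Mat}$ consists of the cokernel of $b$ in the tautological subbundle and the cokernel of the adjugate, which is multiplication by $q(b)$.

**The cases $m\le 4$.** Taking the image of $B$, and of its transpose if $m=2$, identifies $\Pi^\vee$ with $\mathrm G(2,3)$, $\mathrm G(2,3)^2$ or $\mathrm G(4,6)$. Let $\mathcal Q$ be the quotient bundle, and $\mathcal Q'$ that of the second factor if $m=2$.

We have $\nu_*\mathcal Q=\operatorname{coker}B$. Indeed, the higher direct images vanish by Bott's theorem, and the natural map goes from a reflexive module to a torsion-free one and is an isomorphism on $Z\setminus C$.

In the table, weights refer to the duals of the tautological subbundle and quotient, and $k\ge0$. The last column lists all the cohomology given by Bott's theorem. It lies in $H^0$.

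| Complex | Homology | Twist | Cohomology |
|---|---|---|---|
| Mat, $m=1$ | $(2k,-1;0)$, $(2k,0;1)$ | $\mathcal Q$ | $(2k,-1,-1)$, $(2k,0,0)$ |
| Mat, $m=2$ | $(k,-1;0)\boxtimes(k,0;0)$, $(k,0;0)\boxtimes(k,0;1)$ | $\mathcal Q$ | $(k,-1,-1)\boxtimes(k,0,0)$ |
| Mat, $m=2$ | the same | $\mathcal Q'$ | $(k,0,0)\boxtimes(k,0,0)$ |
| Mat, $m=4$ | $(k,k,0,-1;0,0)$, $(k,k,0,0;1,0)$ | $\mathcal Q$ | $(k,k,0,0,0,0)$ |
| Hess, $m=4$ | $(k+1,k,0,0;1,0)$, $(k+1,k,0,-1;0,0)$, $(0,0,0,0;1,1)$ | $\mathcal Q$ | $(k+1,k,0,0,0,0)$ |

On each series, $S$ acts by Cartan multiplication. For $m=2,4$ we get $\mathsf H(F_1,F_1)=A$. Take for $F_2$ a suitable shift of the transpose of $\mathrm{Mat}$ if $m=2$, and of $\mathrm{Hess}$ if $m=4$. The table and Lemma 2.2.1(2) give $\mathsf H(F_1,F_2)=\mathsf V$, after ordering the two factors suitably when $m=2$.

For $m=1$ we get $\mathsf H(F_1,F_1)=\operatorname{Sym}\mathbb C^3$ as an $A$-module, with $\mathbb C^3$ in degree 1. By equivariance, the product of odd elements is a multiple of the usual one. The multiple is nonzero because, on $C\setminus0$, the factorization of a ternary quadric has an odd automorphism. This proves part (1).

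**The case $m=8$.** Write $\Pi^\vee=\mathrm E_6/\mathrm P_1$ and $\Pi=\mathrm E_6/\mathrm P_6$, in Bourbaki's numbering. Then $\mathcal B$ has highest weight $\omega_6-\omega_1$. The constituents of $\mathcal H_a,\mathcal H_b,\mathcal H_c$ have highest weights
$$k\omega_6+\omega_2-\omega_1\ \ (k\ge0),\qquad (k-1)\omega_6+\omega_5-\omega_1\ \ (k\ge1),\qquad-\omega_1.$$

All constituents of $\mathcal B\otimes\operatorname{Sym}\mathcal B^*$ have $\omega_1$-coefficient at least $-1$, so $\nu_*\mathcal B$ is a sheaf. It is saturated in $J\otimes\mathcal O_Z$, hence reflexive. On $Z\setminus C$ it is the sum of $\ker\phi$ and the line spanned by $B$. So $\nu_*\mathcal B$ is stably a shift of $F_1$.

The constituents of $\mathcal B\otimes\mathcal H_{a,b,c}$ have $\omega_1$-coefficient $-1$ or $-2$. They are acyclic unless this coefficient is $-2$ and $\omega_3$ occurs. This leaves only $k\omega_6+\omega_3-2\omega_1$, with $H^1=V_{k\omega_6}$. Thus $\mathsf H(F_1,F_1)\simeq A$ as a representation. The unit $S\to\mathsf H(F_1,F_1)$ must factor through $A$. It kills no graded piece of $A$, since the target is infinite-dimensional. Hence $\mathsf H(F_1,F_1)=A$.

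### A.2 Lifting homomorphisms

**Lemma A.2.1.** *Let $m\ge2$. Suppose that $P=\mathsf H(F_1,E)$ is a sum of shifts of $A$ and $\mathsf V$, the shifts of $\mathsf V$ differing by at most $\delta$.*

1. *The map $\mathsf H(E,E)\to\operatorname{End}_AP$ is injective in degrees $<2m-\delta$ and surjective in degrees $<2m-\delta-3$.*
2. *If $P=\mathsf V$, then $\bar E$ lies in degrees $[-2,1]$. If moreover $m\geq4$, the map in (1) is bijective.*

*Proof.* Realize the minimal resolution of $P$ by triangles $E_{s+1}\to F^s\to E_s$, where $E_0=E$ and each $F^s$ is a sum of shifts of $F_1$. By (S4), the MCM module $\mathsf H(F_1,E_s)$ is generated in degrees $2s+O(1)$. Reducing modulo a system of parameters, we see that its Tor groups over $S$ also lie in degrees $2s+O(1)$. By Lemma 2.2.1(1), the degrees of $\overline{E_s(3s)}$ tend to $-\infty$.

The triangles therefore give a spectral sequence $\operatorname{Ext}^s_A(P,P)_{d-3s}\Rightarrow\mathsf H(E,E)_d$, finite in each degree. Its terms vanish for $0<s<2m$ by (S3). For $s>0$ they vanish when $d<s-\delta$, by (S4). The differentials have degree 3, so (1) follows.

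If $P=\mathsf V$, then $F^s(3s)$ is a sum of copies of $F_1(s)$, so $\bar E$ lies in degrees $\le1$. The same argument applied to $\mathsf H(F_1^\vee,E^\vee)=\mathsf V^*$ gives the lower bound $-2$.

Let $m\geq4$. The module $\operatorname{End}_A\mathsf V$ is MCM and generated in degrees $\le2$, so the map in (1) is surjective. Its kernel $T$ has finite length and lies in degrees $\ge2m$. By Lemma 2.2.1(2), $T$ is a quotient of $\operatorname{Ext}^n_S(T,S)(-3n)$, which lies in degrees $\le n-2m=m+3$. As $m+3<2m$, we get $T=0$. ∎

Once $F_2$ with $\mathsf H(F_1,F_2)=\mathsf V$ is known to exist, part (2) of the proposition follows. The component $\mathsf H(F_2,F_1)$ is handled by duality and reflexivity. The component $\mathsf H(F_2,F_2)$ is handled by the lemma if $m\geq4$, and by symmetry if $m=2$. It remains to construct $F_2$ for $m=8$, and $\mathcal F$ in all cases.

### A.3 The octonionic case and the sheaf $\mathcal F$

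Let $m=8$. Let $\hat T\subset V\otimes\mathcal O$ be the affine tangent bundle of $\mathbb G$, which is Lagrangian. The map $\rho:\mathbb P(\hat T)\to X$ is a resolution with irreducible exceptional divisor, and over $Y^\circ$ it is $\tilde Y^\circ$ [LM, §7].

Fix $j\in\{1,2\}$ and put $\mathcal W=\Omega^j_{\mathbb G}(-2)$. Let $L$ and $L'$ be the restrictions to $Y$ of $\rho_*\mathcal W$ and $\rho_*(\mathcal W(-1))$. We work in the $\mathrm E_6$-equivariant stable category and determine $L'$.

**Step 1: a triangle.** At $(B,y)\in Y\setminus C$, the point of tangency is given by the gradient of the quartic. Up to nonzero constants, its coordinates are $(y,B^\#,yB,y^2)$. So the first coordinate is a section $\sigma$ of $\mathcal O_{\mathbb G}(1)$ whose zero scheme on $\rho^{-1}(Y)$ is the strict transform $\tilde Z$ of $Z$. The map $\tilde Z\to\mathbb G$ is the projection onto $\Pi^\vee\subset\mathbb G$. Up to a shift of grading, we obtain a triangle
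$$L'\xrightarrow{\ \sigma\ }L\to L_Z\to L'[1],\qquad L_Z=\nu_*(\mathcal W|_{\Pi^\vee}).$$

**Step 2: the fibre over $b\in C\setminus0$.** The point $(1,0,b,0)$ lies in the twelve-dimensional top weight space of a coroot of $\mathrm E_7$. This space meets $\mathbb G$ in a quadric, and we have
$$Q^8=\nu^{-1}(b)\subset Q^9=\rho^{-1}(b)\subset Q^{10}\subset\mathbb G.$$
The Levi factor $\mathrm{Spin}_{10}$ of the stabilizer of $b$ acts on the twelve-dimensional space as $\mathbb C^{10}\oplus\mathbb C^2$.

Let $\mathcal S$ be the spinor bundle of rank 16 and slope $-1/2$, and let $\mathcal N$ be the cohomology of the monad $\mathcal O(-1)\to\mathcal O^{12}\to\mathcal O(1)$. The weights of the coroot split $\Omega_{\mathbb G}|_{Q^{10}}$ as $\mathcal N(-1)\oplus\mathcal S\oplus\mathcal O$. Moreover $\bigwedge^2\mathcal S=(\bigwedge^3\mathcal N)(-1)$. Thus $\mathcal W|_{Q^{10}}$ is the direct sum of:

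- bundles in the category generated by $\mathcal O(-6),\dots,\mathcal O$;
- the bundle $\mathcal S(-2)$;
- if $j=2$, the bundle $\mathcal S\otimes\mathcal N(-3)$.

On $Q^9$ and $Q^8$, the bundle $\mathcal S(-k)$ is acyclic for $0\le k\le7$. The sequence $0\to\mathcal S\to\mathcal O^{32}\to\mathcal S(1)\to0$ then shows that $H^*(\mathcal S\otimes\mathcal S(-k))$ is a trivial representation placed in degree $k+1$. It has dimension 1 on $Q^9$ and 2 on $Q^8$.

So, after tensoring with $\mathcal S$, the first kind of summand is acyclic. The second has trivial representations in degree 3. The third has trivial and vector representations in degree 4, with exactly one vector representation on $Q^9$. For $\mathcal W(-1)$ the same holds with degrees 4 and 5.

On $\tilde Y^\circ$, the periodic resolution of the spinor module becomes an exact complex multiplied by the equation of the exceptional divisor. Its homology is therefore $\mathcal S$ on that divisor. Hence the fibres at $b$ of $\mathsf H(F_1,L)$ and $\mathsf H(F_1,L')$ are filtered by the groups just computed on $Q^9$. No differential can occur.

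The map $\sigma$ respects these filtrations, so it factors through its effect on $H^4$. That effect is zero, because source and target come from different summands of $\mathcal W$. We conclude that
$$\mathsf H(F_1,L_Z)\to\mathsf H(F_1,L'[1])\quad\text{is surjective on }C\setminus0.$$

**Step 3: decomposition of $L_Z$.** On $\mathrm E_6/\mathrm P_{1,6}$, let $\mathcal S_a$ and $\mathcal S_b$ have highest weights $\omega_2-\omega_1$ and $\omega_5-\omega_6-\omega_1$. They restrict to the two spinor bundles on the fibres $Q^8$ of the projection to $\Pi$.

The sheaves $\mathcal H_a$ and $\mathcal H_b$ are the direct images on $\Pi^\vee$ of $\bigoplus_{k\ge0}\mathcal S_a(k\omega_6)$ and $\bigoplus_{k\ge1}\mathcal S_b(k\omega_6)$. The direct image of $\mathcal S_b(-\omega_6)$ is $\mathcal H_c[-1]$. We can thus compute cohomology by pushing forward to $\Pi$ first. By Step 2, the higher direct images of $\mathcal S_{a,b}\otimes\mathcal W$ on $\Pi$ are filtered by bundles $\mathcal O(-i)$ and $\mathcal V_1(-i)$, the latter only in degree 4.

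To bound $i$, use the centre of the Levi subgroup of $\mathrm P_6$, normalized so that $\mathcal O_\Pi(1)$ has weight 1. Along $Q^8$, the bundles $\mathcal V_1$, $\mathcal O_{\mathbb G}(1)$, $\mathcal S_a$, $\mathcal S_b$ have weights $\frac12,\frac12,\frac14,-\frac14$. The weights of $V$ lie in $[-1,1]$, so those of $\mathcal W$ lie in $[-4,0]$. It follows that $0\le i\le4$, and that $i\geq1$ for the factors $\mathcal V_1(-i)$ and for all factors coming from $\mathcal S_b$.

Therefore $\mathcal H_c\otimes\mathcal W$ is acyclic, and the cohomology of $\mathcal H_{a,b}\otimes\mathcal W$ is filtered by shifts of $A$ and $\mathsf V$. An equivariant map between two such shifts is zero or invertible, so $\mathsf H(F_1,L_Z)$ has a filtration of the same kind. It is an $A$-module, so the filtration splits by (S3).

The shifts of $\mathsf V$ differ by at most 11. The range $1\le i\le4$ contributes at most 6, the two degrees of $\bar F_1$ at most 1, and the grading of $\Omega^j_{\mathbb G}|_{\Pi^\vee}$ at most 4. By Lemma A.2.1(1), the invariant idempotents lift. So $L_Z$ is a sum of equivariant factorizations on each of which $\mathsf H(F_1,-)$ is a shift of $A$ or $\mathsf V$.

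These modules give irreducible homogeneous bundles on $C\setminus0$. By Step 2, some partial sum $L''$ maps to $L'[1]$ by a morphism which is a stable isomorphism away from the origin. Let $T$ be the minimal part of its cone.

**Step 4: $T=0$.** We use a weight argument of the kind found in [T]. Let $\lambda$ be a coroot of $\mathrm E_6$. The variety $\mathbb P(\hat T)$ has a Koszul resolution in $\mathbb G\times\mathbb P(V)$. So every irreducible constituent of $\bar L$ or $\bar L'$ occurs in
$$H^*\big(\mathbb G,\textstyle\bigwedge^\bullet\hat T\otimes\Omega^j(-k)\big),\qquad k\in\{2,3\}.$$

For an equivariant bundle $\mathcal E$, filter its cohomology by local cohomology along the Białynicki-Birula strata. Every weight of $H^*(\mathcal E)$ is then at most the maximum, over the fixed points $x$, of the top weight of $\mathcal E_x$ minus the sum of the positive weights of $\Omega_x$. There are three fixed components. Exponents in the table denote multiplicities.

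| $\mathcal O(-1)_x$ | $\hat T_x$ | $\Omega_x$ | Bound |
|---|---|---|---|
| $1$ | $1^{11},0^{16},-1$ | $0^{10},1^{16},2$ | $11+3+k-18$ |
| $0$ | $1^6,0^{16},(-1)^6$ | $1^6,0^{15},(-1)^6$ | $6+2-6$ |
| $-1$ | $1,0^{16},(-1)^{11}$ | $0^{10},(-1)^{16},-2$ | $1-k$ |

All three bounds are at most 2. By Weyl symmetry, the weights of $\bar L$ and $\bar L'$ lie in $[-2,2]$. The same then holds for $\bar L_Z$, $\bar L''$ and $\bar T$.

Restrict $T$ to the six-dimensional subspace of $J$ whose coordinates have weight 1. The cubic vanishes there, so we get a minimal complex of free modules, exact away from the origin. If $T\neq0$, its generators of lowest weight survive in homology, and their weight is at least $-2$. But the complex is quasi-isomorphic to its local cohomology at the origin, whose weights are at most $2-6$. Hence $T=0$.

**Step 5: conclusion.** We have shown that $L'[1]\simeq L''$. By Step 2, for $j=1$ this is a shift of $F_1$. For $j=2$ it is a sum of shifts of $F_1$ and one further summand. A shift of that summand is the required $F_2$. We take for $\mathcal F$ the sum of high equivariant syzygies of $\rho_*\Omega^1_{\mathbb G}(-3)$ and $\rho_*\Omega^2_{\mathbb G}(-3)$.

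The quartics for $m=4,2,1$ are equivariant linear sections of the one for $m=8$, and MCM sheaves restrict to MCM sheaves. Under $\mathrm{SL}_6\times\mathrm{SL}_2$, the Cartan cubic reads $\operatorname{Pf}(B)+B(w,w')$. Its Hessian restricts, on $w=w'=0$, to $\mathrm{Hess}\oplus\mathrm{Mat}^{\oplus2}$. So the restriction of the sheaf obtained for $j=1$ is a valid $\mathcal F$ for $m=4$.

The centre of $\mathrm{SL}_2$ splits off from this sheaf a summand which is stably $\mathrm{Mat}^{\oplus2}$ on $Y$. On the two smaller sections, $\mathrm{Mat}$ restricts to the sum of $\mathrm{Mat}$ and its transpose. The restrictions of that summand give $\mathcal F$ for $m=2$ and $m=1$. ∎
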